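\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Curves with many points and nearly prescribed genus,\\
and the rank of multiplication in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q=p^n$ with $n\geq2$. For $q\geq25$, we show that the genera $g$ of the
curves over $\F_q$ with at least $\gamma(q)(g-1)$ rational points form a set
with bounded gaps. Here $\gamma(q)=\frac23(\sqrt q-2)$ if $n$ is even. If $n$
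is odd, $\gamma(q)$ is within a factor $1-O(1/p)$ of the lower bound
$\beta(q)$ of Bassa, Beelen, Garcia and Stichtenoth for Ihara's constant.
The known method for prescribing the genus, by double covers, loses a factor
$2$.

We also show that the full ratio $\beta(q)$ is reached by curves defined over
$\F_p$ whose size is prescribed up to a factor $1+o(1)$. This gives curves of
every large genus with about $\frac12\beta(q)g$ points. It also gives the
estimates $M_q\leq2\bigl(1+\frac1{\beta(q)-1}\bigr)$ for $q>4$,
$M_2\leq35/6$ and $M_3\leq36/7$ for the upper asymptotic bilinear complexity
of multiplication.
\end{abstract}

\section*{Introduction}

In applications of curves over finite fields, the size of the curve is usually
imposed in advance. One is then faced with the following question.

\begin{problem}
\label{pb}
Given a finite field $\F_q$ and a large integer $g$, find a curve over $\F_q$
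of genus $g$, or of genus as close to $g$ as possible, with many rational
points.
\end{problem}

(All curves are smooth, projective and geometrically irreducible.)

This problem arises for instance in:
\begin{itemize}
\item Serre's question on the growth of $N_q(g)$, the largest number of points
of a curve of genus $g$ (\cite{EHKPWZ});
\item the construction of good codes, and of intersecting codes, of every
length;
\item the Chudnovsky--Chudnovsky method \cite{ChCh}, when one wants to bound
the bilinear complexity $\mu_q(k)$ of multiplication in $\F_{q^k}$ for all $k$.
\end{itemize}

Write $A(q)$ and $A^-(q)$ for the upper and lower limits of $N_q(g)/g$, and
$M_q$ and $m_q$ for those of $\mu_q(k)/k$. The estimate of
Shparlinski--Tsfasman--Vl\u{a}du\c{t} \cite{STV}, as repaired by Randriam
\cite{R11}, bounds $m_q$ in terms of $A(q)$. Its counterpart for $M_q$
requires curves of all sizes, hence a solution to Problem~\ref{pb}.

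Until Section~\ref{secbil}, we assume $q=p^n$ with $p$ prime and $n\geq2$.
We put $a=p^{\lfloor n/2\rfloor}$ and $b=p^{\lceil n/2\rceil}$, so that
$q=ab$, and
\begin{equation}
\beta(q)=\frac{2(a-1)(b-1)}{a+b-2},\qquad
\gamma(q)=\frac{2(a-1)(b-2)}{2a+b-3}.
\end{equation}
It is known that $\beta(q)\leq A(q)\leq\sqrt q-1$ (\cite{BBGS}, \cite{DV}).
The two bounds agree when $q$ is a square.

\medskip

Three kinds of constructions have been applied to Problem~\ref{pb}.
\begin{enumerate}[(i)]
\item Modular curves. For square $q$ they reach the ratio $\sqrt q-1$
(\cite{Ihara}, \cite{TVZ}), and their genus can be prescribed up to a factor
$1+o(1)$ (\cite{STV}). Much finer control is not available: for example, the
genera of the curves $X_0(N)$ have density zero (\cite{CWZ}).
\item Recursive towers. They reach the ratio $\beta(q)$ for every non-prime
$q$ (\cite{GS}, \cite{BBGS}; for $q=p^3$ this ratio is due to Zink
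\cite{Zink}). However, the genus grows geometrically along a tower, and the
ratio of consecutive genera is lost when a size is imposed.
\item Double covers. Elkies, Howe, Kresch, Poonen, Wetherell and Zieve
\cite{EHKPWZ} use them to reach every genus. They obtain $A^-(q)\geq c\log q$
in general, and about $\frac12\sqrt q$ for large square $q$. The factor
$\frac12$ appears because the cover doubles the genus, while it is only
guaranteed to keep the same number of points.
\end{enumerate}

Our first theorem extends the conclusion of (i) to all non-prime fields.

\begin{theorem}
\label{thdense}
Let $\lambda>0$. For every large enough integer $N$ there is a curve $X$ over
$\F_p$ such that
\[
|X(\F_q)|\geq N\qquad\text{and}\qquad g(X)\leq(1+\lambda)\frac{N}{\beta(q)}.
\]
\end{theorem}

Our second and main theorem prescribes the genus up to a bounded error,
without the factor $\frac12$ of (iii).

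\begin{theorem}
\label{thgaps}
Suppose $q\geq25$. There is a constant $C=C(q)$ such that, for every $x\geq0$,
the interval $[x,x+C]$ contains an integer $g$ with
\[
N_q(g)\geq\gamma(q)(g-1).
\]
In particular, this inequality holds for a positive proportion of all genera.
\end{theorem}

For square $q$ we have $\gamma(q)=\frac23(\sqrt q-2)$. For odd $n$ we have
$\gamma(q)/\beta(q)=1-O(1/p)$, uniformly in $n$. For example,
$\gamma(p^3)=2\frac{p^2-2}{p+3}$, while Zink's bound is
$\beta(p^3)=2\frac{p^2-1}{p+2}$.

All our curves come from systems of equations
\[
x_i^q-x_i=t\,h_i(x_1,\dots,x_r)^a\qquad(1\leq i\leq r).
\]
The ratio of the number of points to the genus is bounded below in terms of
the degree of the $h_i$ alone, so that their number and their coefficients
remain at our disposal. Linear systems give Theorem~\ref{thdense}. With
quadratic systems we can write the digits of the genus one at a time, and this
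gives Theorem~\ref{thgaps}.

The linear systems are closely related to the torsion of the sparse Drinfeld
modules that underlie \cite{BBGS} and \cite{Gekeler}, but we use nothing from
that theory. Measuring ramification by the radius of a disc over which a cover
splits is a classical idea (see \cite{DR}, \cite{AS}). Digit expansions of the
genus were used for abelian covers of the line in \cite{vdGV} and \cite{KWZ};
such covers are not asymptotically good. Finally, for even $n$, the descent to
$\F_p$ in Theorem~\ref{thdense} was conjectured by Rambaud (\cite{Rambaud},
\cite{Survey}). We believe that a proof of that case has been announced by
Bassa, Beelen, Rambaud and Randriambololona, and we claim no priority for it.

\section{Taylor expansions and genus formulas}
\label{sectaylor}

Let $K=\F_q(t)$, with separable closure $K^s$. The letter $v$ denotes an
extension to $K^s$ of the degree function of $K$; thus $-v$ is a valuation and
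$v(t)=1$. Let $F\subset K^s$ be finite over $K$. A place $P$ of $F$ is
\emph{infinite} if it is a pole of $t$, and \emph{finite} otherwise. If $P$ is
infinite, with ramification index $e_P$, then $\ord_P=-e_Pv$ on $F$ for some
$v$.

By Hensel's lemma there is a unique homomorphism of $\F_q$-algebras
\[
T:K^s\longrightarrow K^s[[\tau]]
\]
with $Tt=t+\tau$ and $Tf\equiv f\bmod\tau$ for all $f$. It maps $F$ into
$F[[\tau]]$. We put
\[
\Delta f=Tf-f=f'\tau+\cdots,\qquad f'=df/dt.
\]

For $\sigma>0$, set
\[
v_\sigma\Bigl(\sum f_i\tau^i\Bigr)=\sup_i\,(v(f_i)-i\sigma),
\]
and let $B_\sigma$ be the ring of series such that
$v(f_i)-i\sigma\to-\infty$. For a nonzero element of $B_\sigma$, the indices
at which the supremum is attained are called \emph{dominant}. By Gauss's
lemma, $v_\sigma$ and the largest dominant index are both additive in
products. Consequently, an element of $B_\sigma$ is invertible exactly when
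$0$ is its only dominant index.

\begin{definition}
An element $f\in K^s$ is \emph{$\sigma$-convergent} if $Tf\in B_\sigma$ for
every choice of $v$. A field is $\sigma$-convergent if all its elements are.
\end{definition}

The expansion of a nonzero polynomial in $t$ is invertible in $B_\sigma$, so
$K$ is $\sigma$-convergent. The $\sigma$-convergent elements therefore form a
$K$-subalgebra of $K^s$, that is, a field. If $f\neq0$ belongs to this field,
then $Tf$ is invertible in $B_\sigma$, whence
\begin{equation}
\label{unit}
v_\sigma(\Delta f)<v(f)=v_\sigma(Tf).
\end{equation}

\emph{In the rest of this section, $F$ is a finite $\sigma$-convergent
extension of $K$, unramified at the finite places, with constant field $\F_q$
and genus $g$.} In particular
\begin{equation}
\label{canonical}
2g-2=\sum_{P\text{ infinite}}\ord_P(dt)\deg P.
\end{equation}

\begin{lemma}
\label{lemupper}
We have $2g-2\leq\sigma[F:K]$.
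\end{lemma}
\begin{proof}
Let $\pi$ be a uniformizer at an infinite place $P$. By \eqref{unit} we have
$v(\pi')-\sigma<v(\pi)<0$. Hence $\ord_P(dt)=e_Pv(\pi')<e_P\sigma$, and we
apply \eqref{canonical}.
\end{proof}

\begin{lemma}
\label{lemlinear}
Let $P$ be the place of $F$ defined by $v$, and let $f\in F^\times$ have order
prime to $p$ at $P$. Then $1$ is the only dominant index of $\Delta f$.
\end{lemma}
\begin{proof}
Let $\pi\in F$ be a uniformizer at $P$, let $\widehat F=k((\pi))$ be the
completion, and let $\widehat B_\sigma\subset\widehat F[[\tau]]$ be defined
like $B_\sigma$. This ring is complete. By \eqref{unit}, $T$ extends by
continuity to a map $\widehat F\to\widehat B_\sigma$, which is the identity on
the finite field $k$.

Put $\omega=\Delta\pi$, so that $v_\sigma(\omega)<v(\pi)$. For any
$u=\sum c_i\pi^i$ in $\widehat F$ we have
\begin{equation}
\label{expansion}
\Delta u=\sum_{j\geq1}u^{[j]}\omega^j,\qquad
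u^{[j]}=\sum_i\binom ijc_i\pi^{i-j},\qquad
v(u^{[j]})\leq v(u)-jv(\pi).
\end{equation}
For $u=t$, this says that $\omega$ divides $\tau$ in $\widehat B_\sigma$. So
$\omega/\tau$ is invertible, and $1$ is the only dominant index of $\omega$.

For $u=f$, the hypothesis gives $v(f^{[1]})=v(f)-v(\pi)$. The term
$f^{[1]}\omega$ in \eqref{expansion} is then strictly larger for $v_\sigma$
than the sum of the others, which proves the lemma.
\end{proof}

The next lemma is the one that will give exact control of the genus.

\begin{lemma}
\label{lemexact}
Let $f\in F$ have no finite pole. Suppose that, for every $v$, we have
$v_\sigma(\Delta f)=0$ and $\Delta f$ has only one dominant index. If
$x^q-x=f$, then $F(x)$ has degree $q$ over $F$ and constant field $\F_q$, and
its genus $\widetilde g$ satisfies
\begin{equation}
2\widetilde g-2=2g-2+(q-1)\,\sigma\,[F:K].
\end{equation}
\end{lemma}
\begin{proof}
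Fix $c\in\F_q^\times$ and an infinite place $P$. Write $cf=\phi+u^p-u$ with
$\phi,u\in F$, where $\phi$ is either regular at $P$ or has a pole there of
order $m_P$ prime to $p$. Then
\begin{equation}
\label{ASdelta}
(\Delta u)^p-\Delta u=c\,\Delta f-\Delta\phi.
\end{equation}
We claim that $v_\sigma(\Delta\phi)=0$.

Suppose $v_\sigma(\Delta\phi)<0$. The right side of \eqref{ASdelta} then has
$v_\sigma=0$ and only one dominant index. This forces $v_\sigma(\Delta u)=0$.
Let $i_1\leq i_2$ be the smallest and largest dominant indices of $\Delta u$,
so that $i_1\geq1$. Then $i_1$ and $pi_2$ are two distinct dominant indices of
the left side, a contradiction.

Suppose $v_\sigma(\Delta\phi)>0$. By \eqref{unit}, $\phi$ has a pole at $P$.
By Lemma~\ref{lemlinear}, $1$ is a dominant index of the right side. But now
$v_\sigma(\Delta u)>0$, so the dominant indices of the left side are multiples
of $p$. This is again a contradiction, and the claim is proved.

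It follows that $\phi$ has a pole at $P$, and Lemma~\ref{lemlinear} gives
$v(\phi')=\sigma$. As $d\phi=\phi'\,dt$, we get
\[
m_P+1=e_P\sigma-\ord_P(dt).
\]
Thus each of the extensions $z^p-z=cf$ is ramified, with conductor of degree
$\sigma[F:K]-(2g-2)$. They all lie in $F(x)$, by taking
$z=\sum_{i<n}(cx)^{p^i}$. Hence $F(x)/F$ is abelian of degree $q$, with no
unramified subextension other than $F$. The conductor-discriminant formula
gives
\[
2\widetilde g-2=q(2g-2)+(q-1)\bigl(\sigma[F:K]-(2g-2)\bigr),
\]
as required.
\end{proof}

\section{Construction of curves of all sizes}
\label{secdense}

\begin{definition}
Let $1\leq j<b$. A \emph{system of degree $j$} is a system of equations
\begin{equation}
\label{system}
x_i^q-x_i=t\,h_i(x_1,\dots,x_r)^a\qquad(1\leq i\leq r),
\end{equation}
where $r$ is arbitrary and the $h_i$ are polynomials over $\F_p$ of degree at
most $j$. Its \emph{splitting field} is the extension of $K$ generated by the
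coordinates of all its solutions.
\end{definition}

The compositum of two such fields is the splitting field of the disjoint union
of the two systems. Put
\begin{equation}
w_j=\frac1{q-ja},\qquad \chi_j=jaw_j+\frac{1+(j-1)aw_j}{a-1}.
\end{equation}
A direct computation gives $\chi_1=2/\beta(q)$ and $\chi_2=2/\gamma(q)$.

\begin{proposition}
\label{propsystem}
Let $L$ be the splitting field of a system of degree $j$.
\begin{enumerate}[a)]
\item $L$ is a finite Galois extension of $\F_p(t)$, unramified at the finite
places, with constant field $\F_q$. The place $t=0$ of $K$ splits completely
in $L$.
\item $L$ is $\sigma$-convergent for every $\sigma>\chi_j$.
\item If $K\subset F\subset L$, the curve $X$ with function field $F$
satisfies
\[
|X(\F_q)|\geq[F:K]\qquad\text{and}\qquad 2g(X)-2\leq\chi_j[F:K].
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Since $ja<q$, the $\F_p[t]$-algebra defined by \eqref{system} is free, with
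basis the monomials whose exponents are all less than $q$. Since $p$ divides
$a$, the Jacobian matrix with respect to the $x_i$ is minus the identity, so
the algebra is \'etale. Its geometric fibre at $t=0$ is $\F_q^r$. This
proves a).

For b), let $x=(x_i)$ be a solution, and write $w=w_j$. If
$W=\max_iv(x_i)$ is positive, then \eqref{system} gives $qW\leq1+jaW$. So
$v(x_i)\leq w$ for all $i$. The vector $\xi=\Delta x$ satisfies, coordinate by
coordinate,
\begin{equation}
\label{fixed}
\xi=\xi^q-\tau\,h(x+\xi)^a-t\,\bigl(h(x+\xi)-h(x)\bigr)^a.
\end{equation}
The right side is a $\tau$-adic contraction on vectors of series without
constant term. Hence $\Delta x$ is the limit of its iterates starting from $0$.

Put $\rho=jaw-\sigma$. The hypothesis $\sigma>\chi_j$ means that
\[
1+(j-1)aw+a\rho<\rho,
\]
and in particular $\rho<0$. If all coordinates of $\xi$ have
$v_\sigma\leq\rho$, then $v_\sigma$ of the three terms on the right of
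\eqref{fixed} is at most
\[
q\rho,\qquad \rho,\qquad 1+a\bigl((j-1)w+\rho\bigr)
\]
respectively. All three are at most $\rho$, so $v_\sigma(\Delta x_i)\leq\rho$.
As $v_\sigma(\Delta x_i)$ is bounded above for every $\sigma>\chi_j$, we have
$\Delta x_i\in B_\sigma$ for every such $\sigma$.

Finally, c) follows from a), b) and Lemma~\ref{lemupper}.
\end{proof}

It remains to find subfields of the right degrees. Fix once and for all a
Frobenius element $\Phi\in\Gal(K^s/\F_p(t))$ at a place above $t=1$.

\begin{lemma}
\label{lemcyclic}
Let $\lambda>0$ and $e_0=pn/\lambda$. There are a finite set $\cE$ of positive
integers prime to $pn$, and a system of degree $1$ with splitting field $L$,
such that:
\begin{enumerate}[a)]
\item $\cE$ meets $[y,(1+\lambda)y]$ whenever $e_0\leq y\leq q^ne_0$;
\item every $e\in\cE$ divides the order of $\Phi$ on $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cE$ be the set of positive integers $e\equiv1\bmod pn$ with
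$e\leq(1+\lambda)q^ne_0$. Then a) holds.

Let $d$ be the product of the elements of $\cE$, and let $\xi_1,\dots,\xi_d$
be a basis of $\F_{p^d}$ over $\F_p$. There are linear forms $h_i$ over $\F_p$
such that
\[
h_i(\xi_1,\dots,\xi_d)=(\xi_i^q-\xi_i)^{1/a}.
\]
The point $(\xi_i)$ lies in the fibre at $t=1$ of the corresponding system,
and its Frobenius orbit has length $d$. As the system is finite \'etale,
$\Phi$ has an orbit of length $d$ on its solutions.
\end{proof}

\begin{lemma}
\label{lemtower}
For $s\geq1$, let $U_s$ be the splitting field of the system
\[
x_0^q-x_0=0,\qquad x_i^q-x_i=t\,x_{i-1}^a\quad(1\leq i\leq s).
\]
Then $[U_{s+1}:U_s]\leq q^n$ and $[U_s:K]\geq b^s$, and the exponent of
$\Gal(U_s/K)$ is at most $ps$.
\end{lemma}
\begin{proof}
The solutions form an $\F_p$-vector space $V_s$. The elements of $V_{s+1}$
with $x_0=0$ are the shifts of the elements of $V_s$, and they form a subspace
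of codimension $n$. So $U_{s+1}$ is generated over $U_s$ by the last
coordinates of $n$ solutions, each of which has degree at most $q$.

If $x_0=1$, then $v(x_s)=q^{-1}(1+b^{-1}+\dots+b^{1-s})$. This number has
denominator $qb^{s-1}$, which gives the second assertion.

Filter $V_s$ by the number of leading zero coordinates. The $s+1$ graded
pieces are copies of $\F_q$ with trivial action of $\Gal(U_s/K)$. So every
$\psi$ in this group satisfies $(\psi-1)^{s+1}=0$ on $V_s$, and the last
assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thdense}]
Take $e_0$, $\cE$ and $L$ from Lemma~\ref{lemcyclic}. For $e\in\cE$, let
$F_{s,e}$ be the subfield of $LU_s$ fixed by $\Phi^e$. As $e$ is prime to $n$,
its constant field is $\F_p$. Its degree over $\F_p(t)$ is $eD_s$, where
\[
D_s=\frac{[LU_s:\F_p(t)]}{\text{order of $\Phi$ on $LU_s$}}.
\]
By Lemma~\ref{lemtower}, the denominator is at most $ps[L:\F_p(t)]$, so that
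$D_s\to\infty$. The same lemma gives $D_{s+1}\leq q^nD_s$.

For $N$ large we can therefore choose $s$ with $e_0\leq N/D_s\leq q^ne_0$, and
then $e\in\cE$ with $N\leq eD_s\leq(1+\lambda)N$. Let $X$ be the curve over
$\F_p$ with function field $F_{s,e}$. Proposition~\ref{propsystem}.c, applied
to $\F_qF_{s,e}$, gives
\[
|X(\F_q)|\geq N,\qquad g(X)-1\leq(1+\lambda)N/\beta(q).
\]
Since $\lambda$ is arbitrary, this proves the theorem.
\end{proof}

\section{Construction of curves of nearly prescribed genus}
\label{secgaps}

We begin with the arithmetic fact that will convert a target genus into a
sequence of digits.

\begin{lemma}
\label{lemdigits}
Let $m\geq1$, and for $0\leq i<m$ put $W_i=b^i(1+q+\dots+q^{m-1-i})$. Every
integer $R$ with $qW_0\leq R\leq3qW_0$ can be written as
\[
R=\sum_{i=0}^{m-1}c_iW_i
\]
with integers $0\leq c_i\leq3q$.
\end{lemma}
\begin{proof}
We construct integers $R=R_0,R_1,\dots,R_{m-1}$ such that
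\[
b^i\mid R_i\qquad\text{and}\qquad qW_i\leq R_i\leq3qW_i.
\]
Given $R_i$ with $i<m-1$, choose the integer $c_i\equiv R_i/b^i\bmod b$ for
which $R_{i+1}=R_i-c_iW_i$ lies in $[bW_i,2bW_i)$. Then
$0\leq q-2b<c_i\leq3q$. Since $W_i/b^i\equiv1\bmod b$, the number $R_{i+1}$ is
divisible by $b^{i+1}$. Moreover $W_i=aW_{i+1}+b^i$, so
\[
qW_{i+1}\leq R_{i+1}\leq2b(a+1)W_{i+1}\leq3qW_{i+1}.
\]
At the last stage $W_{m-1}=b^{m-1}$, and we take $c_{m-1}=R_{m-1}/b^{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thgaps}]
The hypothesis $q\geq25$ implies $b\geq5$. Put
\[
w=w_2=\frac1{q-2a},\qquad \nu=\frac{1+aw}{a-1},
\]
so that $\chi_2=2aw+\nu$. We shall use values $\sigma=\chi_2-\zeta$ with
$\zeta>0$ small. The proof has five steps, and every estimate in it holds for
all choices of $v$.

\smallskip
\textbf{Step 1. An operation on functions.}
\smallskip

For $z_1,z_2\in K^s$, let $z_1*z_2$ denote a root $z$ of
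\[
z^q-z=f,\qquad f=t\,(z_1z_2)^a.
\]
We consider only functions obtained from the constant $1$ by iterating this
operation. They are integral over $\F_q[t]$, and any finite number of them lie
in the splitting field of a system of degree $2$.

Define the \emph{defect} of $z$ by $\delta(z)=w-v(z)$. Since $qw=1+2aw$, we
find by induction that $0<\delta(z)\leq w$ and
\begin{equation}
\label{defect}
\delta(z_1*z_2)=\frac{\delta(z_1)+\delta(z_2)}b.
\end{equation}
In particular, the defect does not depend on $v$.

When $z$ is $\sigma$-convergent, put $\eta(z)=v_\sigma(\Delta z)+\nu$; thus
$\eta(1)=-\infty$. Suppose that $z_1$ and $z_2$ are $\sigma$-convergent. Then
$\Delta f=S_0+S_1+S_2$, where
\[
S_0=\tau\,T(z_1z_2)^a,\qquad S_1=t\,(\Delta z_1\cdot Tz_2)^a,\qquad
S_2=t\,(z_1\,\Delta z_2)^a.
\]
From \eqref{unit} and the relation $1+aw=(a-1)\nu$ we obtain
\begin{equation}
\label{threeterms}
\begin{aligned}
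v_\sigma(S_0)+\nu&=\zeta-a\bigl(\delta(z_1)+\delta(z_2)\bigr),\\
v_\sigma(S_1)+\nu&=a\bigl(\eta(z_1)-\delta(z_2)\bigr),\\
v_\sigma(S_2)+\nu&=a\bigl(\eta(z_2)-\delta(z_1)\bigr).
\end{aligned}
\end{equation}
The series $S_0$ has only one dominant index. The same is true of $S_1$ if it
is true of $\Delta z_1$.

Finally, $z=z_1*z_2$ satisfies $\Delta z=-\sum_{i\geq0}(\Delta f)^{q^i}$.
Therefore, if $v_\sigma(\Delta f)<0$, then $z$ is $\sigma$-convergent, and
$\Delta z$ has the same value of $v_\sigma$ and the same dominant indices as
$\Delta f$.

\smallskip
\textbf{Step 2. Defects in arithmetic progression.}
\smallskip

Put $z_{0,0}=1*1$ and $z_{0,1}=1$, and define inductively
\[
z_{l+1,d}=z_{l,\lfloor d/2\rfloor}*z_{l,\lceil d/2\rceil}
\qquad(0\leq d\leq2^{l+1}).
\]
By \eqref{defect},
\[
\delta(z_{l,d})=\frac{w}{b^{l+1}}\bigl(2^{l+1}+(b-2)d\bigr).
\]
For an integer $\ell$, set $\epsilon=w(2/b)^{\ell+1}$ and
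$\theta=w(b-2)/b^{\ell+1}$. We fix $\ell$ so large that
\begin{equation}
\label{choiceell}
3q\leq2^\ell,\qquad 3q\theta\leq\frac{\epsilon}{20},\qquad
2a\epsilon<\min(\nu,\chi_2-\chi_1).
\end{equation}
Put $y_d=z_{\ell,d}$ for $0\leq d\leq3q$, and $x_1=z_{\ell+2,0}$. Then
\[
\delta(y_d)=\epsilon+d\theta,\qquad \delta(x_1)=4\epsilon/b^2.
\]
We call \emph{auxiliary} the functions $z_{l,d}$ with $l\leq\ell$, together
with $z_{\ell+1,0}$ and $x_1$. Put
\[
Z=\frac{a^2\epsilon}{a-1}=a\epsilon+\frac{a\epsilon}{a-1}\leq2a\epsilon.
\]
We claim the following.

\smallskip
\emph{Let $0<\zeta\leq Z$. Every auxiliary function $z\neq1$ is
$\sigma$-convergent, $\Delta z$ has only one dominant index, and}
\begin{equation}
\label{etaaux}
\eta(z)=\zeta-q\,\delta(z).
\end{equation}

We argue by induction. Write $z=z_1*z_2$, where $z_1$ and $z_2$ are auxiliary
and have defect at least $2\epsilon/b$. For $i=1,2$ we have
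$\eta(z_i)\leq\zeta-q\delta(z_i)$, and also
\[
(a-1)\zeta\leq a^2\epsilon<a(q-1)\frac{2\epsilon}b\leq a(q-1)\,\delta(z_i).
\]
By \eqref{threeterms}, these two inequalities give
$v_\sigma(S_i)<v_\sigma(S_0)$. Furthermore
\[
v_\sigma(S_0)+\nu=\zeta-q\,\delta(z)<Z<\nu.
\]
So $v_\sigma(\Delta f)=v_\sigma(S_0)<0$, and the claim follows from Step~1.

\smallskip
\textbf{Step 3. The chain attached to a sequence of digits.}
\smallskip

Given integers $d_2,d_3,\dots$ between $0$ and $3q$, define for $s\geq2$
\[
f_s=t\,(x_{s-1}y_{d_s})^a,\qquad x_s=x_{s-1}*y_{d_s},\qquad
\epsilon_s=\epsilon+d_s\theta.
\]
Thus $\epsilon\leq\epsilon_s\leq\frac{21}{20}\epsilon$. Put
\begin{equation}
\label{zetas}
\zeta_s=\frac{4a\epsilon}b+\sum_{i=2}^sa^{2-i}\epsilon_i+a^{1-s}\nu,
\qquad \sigma_s=\chi_2-\zeta_s.
\end{equation}
Fix $s_0\geq2$ with $a^{1-s_0}\nu\leq a\epsilon/10$. As $b\geq5$, for
$s\geq s_0$ we have
\[
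\zeta_s\leq\frac45a\epsilon+\frac{a\epsilon}{a-1}+\frac{a\epsilon}{20}
+\frac{a\epsilon}{10}<Z.
\]
In particular $\sigma_s>\chi_1$, by \eqref{choiceell}. We claim:

\smallskip
\emph{Let $s>s_0$ and $\sigma=\sigma_s$. Then $x_1,\dots,x_{s-1}$ are
$\sigma$-convergent, $v_\sigma(\Delta f_s)=0$, and $\Delta f_s$ has only one
dominant index.}
\smallskip

Write $\zeta=\zeta_s$, and define real numbers by
\[
\eta_1=\zeta-\frac{4a\epsilon}b,\qquad
\eta_i=a(\eta_{i-1}-\epsilon_i)\quad(2\leq i\leq s).
\]
Formula \eqref{zetas} says precisely that $\eta_s=\nu$. We have
$\eta_{i-1}=\eta_i/a+\epsilon_i$ and $\nu>2a\epsilon$, so descending induction
gives
\begin{equation}
\label{etabounds}
\eta_i\geq\frac{a\epsilon}{a-1}\quad(i\leq s),\qquad \eta_i<\nu\quad(i<s).
\end{equation}

We now show, by ascending induction on $i<s$, that $x_i$ is
$\sigma$-convergent, that $\eta(x_i)=\eta_i$, and that $\Delta x_i$ has only
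one dominant index. For $i=1$ this is Step~2. Suppose it holds for $i-1$,
where $2\leq i\leq s$. Apply \eqref{threeterms} with $z_1=x_{i-1}$ and
$z_2=y_{d_i}$. Using \eqref{etaaux} for $y_{d_i}$, we find
\begin{align*}
v_\sigma(S_1)+\nu&=\eta_i,\\
v_\sigma(S_0)+\nu&<Z-a\epsilon=\frac{a\epsilon}{a-1},\\
v_\sigma(S_2)+\nu&<a(Z-q\epsilon)<0.
\end{align*}
By \eqref{etabounds}, the term $S_1$ is strictly larger than the other two. So
$\Delta f_i$ has only one dominant index, and
$v_\sigma(\Delta f_i)=\eta_i-\nu$. If $i<s$, this number is negative, and
Step~1 completes the induction. If $i=s$, it is zero, which proves the claim.

\smallskip
\textbf{Step 4. The genus as a function of the digits.}
\smallskip

From now on take $d_2=\dots=d_{s_0}=0$. Let $F^\circ$ be the field generated
over $K$ by the auxiliary functions and $x_2,\dots,x_{s_0}$. Let $E$ be any
extension of $K$ contained in the splitting field of a system of degree $1$.
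Put
\[
D=[EF^\circ:K],\qquad F_m=EF^\circ(x_{s_0+1},\dots,x_{s_0+m})\quad(m\geq0),
\]
and let $g_m$ be the genus of $F_m$. This field lies in the splitting field of
a system of degree $2$. So Proposition~\ref{propsystem} gives
\begin{equation}
\label{many}
N_q(g_m)\geq[F_m:K]\geq\gamma(q)(g_m-1).
\end{equation}

Let $k\geq0$ and $s=s_0+k+1$. The field $E$ is $\sigma_s$-convergent because
$\sigma_s>\chi_1$. By Steps 2 and 3, so is $F_k$, and Lemma~\ref{lemexact}
applies to $F_k$ and $f_s$. By induction we get $[F_k:K]=Dq^k$ and
\[
2g_m-2=2g_0-2+(q-1)D\sum_{k=0}^{m-1}q^k\sigma_{s_0+k+1}.
\]

Put $c_i=d_{s_0+1+i}$ and $\kappa=a^{1-s_0}\theta$. Let $\sigma_s^\circ$ and
$g_m^\circ$ be the values of $\sigma_s$ and $g_m$ when all the digits are
zero. By \eqref{zetas},
\[
\sigma_{s_0+k+1}=\sigma^\circ_{s_0+k+1}-\kappa\sum_{i=0}^ka^{-i}c_i.
\]
Since $\sum_{k=i}^{m-1}q^ka^{-i}=W_i$, it follows that
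\begin{equation}
\label{genusdigits}
2g_m=2g_m^\circ-(q-1)D\kappa\sum_{i=0}^{m-1}c_iW_i.
\end{equation}

Now apply Lemma~\ref{lemdigits}. As the digits vary, $2g_m$ takes every value
in the arithmetic progression of difference $(q-1)D\kappa$ that runs from
\[
2g_m^\circ-3qD\kappa(q^m-1)\qquad\text{to}\qquad 2g_m^\circ-qD\kappa(q^m-1).
\]
The difference of this progression does not depend on $m$.

Let $\sigma_\infty=\lim_s\sigma_s^\circ$. Then
$2g_m^\circ=(\sigma_\infty+o(1))Dq^m$ as $m\to\infty$. The number
$\sigma_\infty-3q\kappa$ is the limit of $\sigma_s$ for the digits $c_0=3q$
and $c_i=0$ ($i>0$), so it is at least $\chi_1>0$. Fix real numbers
\[
\sigma_\infty-3q\kappa<\alpha<\alpha'<\sigma_\infty-q\kappa.
\]
They do not depend on $E$. We have proved:

\smallskip
\emph{For each $E$, and all large enough $m$, every point of the interval
$[\alpha Dq^m,\alpha'Dq^m]$ is within $(q-1)D\kappa$ of a number $2g$ such
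that $N_q(g)\geq\gamma(q)(g-1)$.}

\smallskip
\textbf{Step 5. Covering all large numbers.}
\smallskip

Apply Lemma~\ref{lemcyclic} with $1+\lambda=\alpha'/\alpha$. For
$e\in\cE\cup\{1\}$, let $E_e$ be the subfield of $L$ fixed by $\Phi^{ne}$. It
contains $K$, and $[E_e:E_1]=e$ because $e$ is prime to $n$.

The field $E_1F^\circ$ is obtained from $E_1$ by successively adjoining roots
of equations $z^q-z=f$, so its degree over $E_1$ is a power of $p$. As $e$ is
prime to $p$, we get
\[
[E_eF^\circ:K]=eD_1,\qquad\text{where }D_1=[E_1F^\circ:K].
\]

Let $x$ be a large real number. Choose $m$ such that $y=2x/(\alpha'D_1q^m)$
lies in $[e_0,qe_0]$, and then choose $e\in\cE$ with
$y\leq e\leq(1+\lambda)y$. This means that
\[
\alpha\,eD_1q^m\leq2x\leq\alpha'\,eD_1q^m.
\]
The set $\cE$ is finite, and $m$ tends to infinity with $x$. So for all large
$x$, Step~4 applies with $E=E_e$. It provides an integer $g$ with
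$N_q(g)\geq\gamma(q)(g-1)$ and
\[
|2g-2x|\leq(q-1)D_1\kappa\max\cE.
\]
The right side depends only on $q$. The remaining values of $x$ lie in a
bounded range and are dealt with by enlarging $C$.
\end{proof}

\section{Application to curves of every genus and to intersecting codes}

We first combine Theorem~\ref{thdense} with the double covers of
\cite{EHKPWZ}. For square $q$ this gives nothing beyond that paper. For odd
$n$ it gives a lower bound of the same order as $\beta(q)$, namely
$p^{(n-1)/2}$. We recall the argument for completeness.

\begin{corollary}
\label{corevery}
For every non-prime $q$,
\[
A^-(q)\geq\frac{\beta(q)}{2+\log_q4}.
\]
\end{corollary}
\begin{proof}
Put $c=2+\log_q4$, fix $\lambda>0$, and let $g'$ be a large integer.
Theorem~\ref{thdense} gives a curve $X$ over $\F_q$ of genus
$g\leq g'/(c(1+\lambda))$, with at least
$\lfloor\beta(q)g'/(c(1+\lambda)^2)\rfloor$ points. Put $d=g'-2g+1$, so that
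\[
d\geq g\log_q4+\frac{\lambda g'}{1+\lambda}.
\]
By the Weil bound, $X$ has more than $4^g$ closed points of degree $d$ when
$g'$ is large.

Suppose $q$ is odd. The group of divisor classes of degree $0$ has at most
$4^g$ elements modulo doubles. So there are distinct closed points $P,P'$ of
degree $d$ and a function $f$ whose divisor is congruent to $P-P'$ modulo $2$.
The cover $y^2=f$ has genus $2g-1+d=g'$.

Suppose $q$ is even, and let $P$ be a closed point of degree $d$. The cokernel
of the map induced by $u\mapsto u^2+u$ on $H^1(X,\mathcal O_X)$ has order at
most $2^g<q^d$. So some nonzero simple polar part at $P$ has trivial image in
it. This provides a cover $y^2+y=f$ of conductor $2P$, whose genus is again
$g'$.

In both cases the cover and its quadratic twist have $2|X(\F_q)|$ points
together. Hence $N_q(g')\geq|X(\F_q)|$, and we let $\lambda$ tend to $0$.
\end{proof}

A linear code is \emph{intersecting} if the supports of any two nonzero words
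meet. It is proved in \cite[\S3]{R11} that a curve of genus $g$ with more than
$4g$ points gives such a code of length $N$ and dimension at least $(N-g)/2$,
for every $N$ with $g\leq N\leq|X(\F_q)|$. Theorem~\ref{thdense} therefore
gives at once:

\begin{corollary}
If $\beta(q)>4$, there are linear intersecting codes over $\F_q$ of every
length $N$, with rate at least $\frac12-\frac1{2\beta(q)}-o(1)$ as
$N\to\infty$.
\end{corollary}

\section{Application to the bilinear complexity of multiplication: the upper limit}
\label{secbil}

In this section $q$ is any prime power. Recall that $\mu_q(k)$ is the tensor
rank over $\F_q$ of the multiplication of $\F_{q^k}$, and that
$M_q=\limsup\mu_q(k)/k$. We use the asymmetric form of the
Chudnovsky--Chudnovsky method. The following criterion is a weak form of
results of \cite{R12}.

\begin{lemma}
\label{lemChCh}
Let $X$ be a curve of genus $g$ over $\F_q$. Let $Q,P_1,\dots,P_u$ be distinct
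closed points of $X$, with $\deg Q=k$ and $\sum\deg P_i\geq2k+g+17$. Then
\[
\mu_q(k)\leq\sum_i\mu_q(\deg P_i).
\]
\end{lemma}
\begin{proof}
Let $h$ be the class number of $X$, and $A_i$ the number of effective divisors
of degree $i$. For $g\geq2$ one has (\cite{NX})
\[
2\sum_{i=0}^{g-2}q^{(g-1-i)/2}A_i+A_{g-1}\leq\frac h{(\sqrt q-1)^2}.
\]
Since $q^3(\sqrt q-1)^2>1$, fewer than $h/2$ classes of any given degree
$i\leq g-7$ are effective. This is also trivially true if $g<2$.

Let $\Omega$ be a canonical divisor, and put $G=\sum P_i$. By this count we
can choose first $D_1$ and then $D_2$, both of degree $k+g+5$, such that
\[
l(\Omega+Q-D_1)=l(\Omega+Q-D_2)=l(D_1+D_2-G)=0.
\]
We may assume that their supports avoid $Q$ and $G$. By Riemann--Roch,
evaluation at $Q$ maps each $\cL(D_i)$ onto $\F_{q^k}$. Also, evaluation at
the $P_i$ is injective on $\cL(D_1+D_2)$.

To multiply two elements of $\F_{q^k}$, lift them linearly to $\cL(D_1)$ and
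$\cL(D_2)$, and multiply the values of the lifts at each $P_i$. The product of
the lifts, and hence its value at $Q$, is a linear function of the results.
\end{proof}

\begin{corollary}
\label{corM}
Let $r\geq1$ be such that $q^r$ is neither a prime nor $4$. Then
\begin{equation}
M_q\leq2\left(1+\frac1{\beta(q^r)-1}\right)\max_{d\mid r}\frac{\mu_q(d)}d.
\end{equation}
In particular, for every non-prime $q>4$,
\begin{equation}
\label{Mq}
M_q\leq2\left(1+\frac1{\beta(q)-1}\right),
\end{equation}
and moreover $M_2\leq35/6$ and $M_3\leq36/7$.
\end{corollary}
\begin{proof}
Write $\beta=\beta(q^r)$, so that $\beta>1$, and fix $0<\lambda<\beta-1$. For
$k$ large put
\[
N=\left\lceil\frac{2k+17}{1-(1+\lambda)/\beta}\right\rceil.
\]
Apply Theorem~\ref{thdense} to $q^r$, and view the resulting curve over
$\F_q$. Its genus satisfies $N\geq2k+g+17$. It has at least $N$ points over
$\F_{q^r}$, so we can choose closed points of degrees dividing $r$ whose total
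degree is between $N$ and $N+r$. As $g=O(k)$, the Weil bound provides a closed
point of degree $k$. Lemma~\ref{lemChCh} gives
\[
\mu_q(k)\leq(N+r)\max_{d\mid r}\frac{\mu_q(d)}d.
\]
We let $k$ tend to infinity, and then $\lambda$ to $0$.

For $q=2$, take $r=6$. We have $\beta(64)=7$, $\mu_2(2)=3$, $\mu_2(3)\leq6$
and $\mu_2(6)\leq\mu_2(2)\mu_4(3)=15$. For $q=3$, take $r=4$. We have
$\beta(81)=8$, $\mu_3(2)=3$ and $\mu_3(4)\leq\mu_3(2)\mu_9(2)=9$.
\end{proof}

For $q=p^{2m+1}$ with $m\geq1$, the estimate \eqref{Mq} reads
$M_q\leq2+O(p^{-m})$. The same bound for the lower limit $m_q$ follows from
\cite{BBGS} and \cite{R12}, and the values $35/6$ and $36/7$ are those
obtained for $m_2$ and $m_3$ in \cite{R12}. Thus these estimates hold along
all extension degrees, and not only along a subsequence.

If $\beta(q)>5$, the bound \eqref{Mq} is also achieved by symmetric
algorithms. Indeed, by \cite[\S5]{R11}, a curve with more than $5g$ rational
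points, at least $2k+g-1$ rational points, and a closed point of degree $k$
gives a symmetric algorithm of length $2k+g-1$. The curves used above have
these properties when $\lambda$ is small.

\section{Epilogue}

Our results do not decide whether $N_q(g)/g$ has a limit. They fall short of
this in three ways.

First, Theorem~\ref{thgaps} does not reach every genus. The difference
$(q-1)D\kappa$ of the progression in \eqref{genusdigits} is proportional to
the degree of the field on which the chain is built. We have no control of the
genus of that field modulo this difference. For all genera, we only obtain the
constant of Corollary~\ref{corevery}.

Second, $\gamma(q)$ is smaller than $\beta(q)$. The digits enter through the
products $x_{s-1}y_{d_s}$, so we need systems of degree $2$, and $\chi_1$ is
replaced by $\chi_2$. For odd $n$ and large $p$ this costs little. For large
square $q$ it costs a factor of about $\frac23$.

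Third, the equations \eqref{system} require both $p\mid a$ and $a<q$. They
therefore say nothing about $A(p)$ or $A^-(p)$ for a prime $p$. Prime fields
appear in Corollary~\ref{corM} only through points of higher degree.

\end{document}
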